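\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\tB}{\tilde B}
\newcommand{\tZ}{\tilde Z}
\newcommand{\rA}{\mathrm A}
\newcommand{\trop}{\operatorname{trop}}

\begin{document}
\title[Pluri-half-anticanonical systems]
{Pluri-half-anticanonical systems on Moishezon twistor spaces with a pencil of fundamental divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

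\begin{abstract}
Honda proved that a Moishezon twistor space on $n\CP^2$ whose half-anticanonical system $|F|$ is a pencil is either a generalized LeBrun space, or is mapped two-to-one onto a scroll by a sub-system of $|mF|$ for some $m\ge n-2$.

We determine the complete systems $|lF|$, for every $l$ and on all these spaces, the generalized LeBrun spaces included. The ring $\bigoplus_l H^0(lF)$ is free over the coordinate ring of the pencil, and we compute the degrees of a basis from the self-intersection numbers of the base curves. This gives a closed formula for $m$ and the optimal bound $m\le 2\mathsf F_{n-1}-2$, where $\mathsf F_j$ is the $j$-th Fibonacci number. Outside the generalized LeBrun case, we find exactly for which $l$ the map given by $|lF|$ is two-to-one, and for which $l$ it is bimeromorphic. We also confirm the conjecture that every generalized LeBrun space has a $\CC^*$-action.
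\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and the main results}
A self-dual conformal structure on a compact $4$-manifold has a twistor space $Z$, which is a complex threefold with a real structure $\sigma$ \cite{AHS}. Only two such spaces are K\"ahler \cite{Hi}, but many are Moishezon, and then the $4$-manifold is homeomorphic to $n\CP^2$ \cite{Ca}. They are studied through the fundamental line bundle $F=K_Z^{-1/2}$. For $n\le3$ the system $|F|$ suffices for this purpose (see \cite{Po}). For $n\ge4$, the Moishezon twistor spaces with $\dim|F|\ge2$ are those of LeBrun \cite{LB} and of Campana--Kreussler \cite{CK}.

\emph{Throughout this paper, $Z$ is a Moishezon twistor space on $n\CP^2$ with $n\ge4$ and $\dim|F|=1$.} Honda's main theorem in \cite{H} states that, unless $Z$ is a generalized LeBrun space, there is an integer $m\ge n-2$ such that a sub-system of $|mF|$ maps $Z$ two-to-one onto a scroll of planes of degree $m$ in $\CP^{m+2}$. The branch divisor is cut out by a quartic of the form $h_1h_2h_3h_4=Q^2$.

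That theorem gives neither the value of $m$ nor an upper bound for it, and it does not describe the complete systems. In \cite{H}, $m$ is written as an explicit number $e$ plus invariants $\mu^{(i)}$ of infinitesimal neighborhoods of the reducible members of $|F|$. These invariants are computed for two distinguished members, and for one further member in one series of examples. The value of $m$ was known for $n=4$ \cite{H4} and for the two series of \cite{H2,H3}, where it is $n-2$. Particular sub-systems on generalized LeBrun spaces are studied in \cite{H5}, and the systems $|lF|$ on the original LeBrun spaces in \cite{H6}.

We compute all the systems $|lF|$. The base locus of $|F|$ is a cycle of rational curves $C=\sum_{j\in\ZZ/2k}C_j$ with $\sigma(C_j)=C_{j+k}$. Let $C_j^2$ be the self-intersection number on a smooth member of $|F|$. As for a toric surface, choose $v_j\in\ZZ^2$ $(j\in\ZZ)$ with
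\begin{equation}\label{rec}
\det(v_j,v_{j+1})=1,\qquad v_{j-1}+C_j^2\,v_j+v_{j+1}=0 .
\end{equation}
Define $\rho\in SL(2,\ZZ)$ by $\rho v_j=v_{j+k}$. We will see that $\rho-1$ is invertible. Put
\[
w_j=v_{j+1}-v_j,\qquad p_j=(\rho-1)^{-1}w_j .
\]

\begin{definition}\label{def:arch}
An \emph{arch} is a non-zero linear form $u:\ZZ^2\to\ZZ$ together with a maximal interval $[\alpha,\beta]\subset\ZZ$ on which $u(v_j)>0$. Its \emph{height} is $h(u)=\sum_{i\in\ZZ/k}h_i(u)$, where
\[
h_i(u)=\max\{u(p_a)\mid \alpha\le a\le\beta+k-1,\ a\equiv i \bmod k\}.
\]
Its \emph{shift} $\bar u$ is the arch $(u\circ\rho^{-1},[\alpha+k,\beta+k])$, which has the same height. We write $\cU$ for the set of arches modulo even iterates of the shift.
\end{definition}

Heights are positive integers, and each value is taken only finitely often on $\cU$. We write $t_+=\max\{t,0\}$.

\begin{theorem}\label{thm:1}
The ring $\bigoplus_{l\ge0}H^0(Z,lF)$ is a free module over the polynomial ring $\operatorname{Sym}H^0(Z,F)$. It has a basis consisting of $1$ and one section $\vartheta_u\in H^0(Z,h(u)F)$ for each $u\in\cU$. In particular, for all $l\ge0$,
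\[
h^0(Z,lF)=l+1+\sum_{u\in\cU}\big(l+1-h(u)\big)_+ .
\]
\end{theorem}

The spaces for which Honda constructs a double covering fall into four types $\rA_\nu$, $0\le\nu\le3$. Those with $\nu\le2$ are exactly the ones which are not generalized LeBrun spaces. On a smooth member of $|F|$ the covering is given by a divisor $D=\sum d_jC_j$, numbered as in Section \ref{ss:known}, with $d_1=d_{k+1}=1$. Define integers $x_j,\delta_j,\xi_j$ by $x_1=0$ and
\[
d_jx_{j+1}-d_{j+1}x_j=1,\quad \delta_j=d_{j+1}-d_j,\quad \xi_j=x_{j+1}-x_j\qquad(1\le j\le k).
\]
Let $\mathsf F_j$ be the Fibonacci numbers, with $\mathsf F_1=\mathsf F_2=1$.

\begin{theorem}\label{thm:2}
If $Z$ is of type $\rA_\nu$, the degree of the scroll is
\begin{equation}\label{m}
m=1+\sum_{\delta_i>0}\big(\delta_i+(\delta_i-\xi_i)_+\big)+\sum_{\delta_i<0}(\nu\delta_i-\xi_i)_+ .
\end{equation}
It satisfies $n-2\le m\le 2\mathsf F_{n-1}-2$. For type $\rA_0$ we have $m=\sum_{i=1}^k|\delta_i|\ge 2n-6$. Each of these three bounds is attained for every $n\ge4$.
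\end{theorem}

The bound $m\ge n-2$ and its sharpness are due to Honda. The next result locates the double covering among the maps given by the complete systems. The explicit integer $m'$ in it is defined in \eqref{m'}.

\begin{theorem}\label{thm:3}
Suppose that $Z$ is not a generalized LeBrun space, and let $l\ge1$. The meromorphic map given by $|lF|$
\begin{itemize}
\item has a curve as its image if $l<\min\{m,m'\}$,
\item is two-to-one onto its image if $\min\{m,m'\}\le l<\max\{m,m'\}$,
\item is bimeromorphic onto its image if $l\ge\max\{m,m'\}$.
\end{itemize}
We always have $m'\le2m$. For types $\rA_0$ and $\rA_1$ we have $m<m'$, and the double covering of the scroll is given by the complete system $|mF|$.
\end{theorem}

Finally, Proposition \ref{prop:action} shows that every generalized LeBrun space has a $\CC^*$-action, as conjectured in \cite[\S1.1]{H}. Our method needs the pencil, and we prove nothing about twistor spaces with $h^0(F)\le1$.

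\subsection{Outline of the proof}
As in \cite{H}, we resolve the pencil to a fibration $f:\tZ\to\CP^1$ and study direct images. Instead of a single line bundle, we consider all functions with poles along the exceptional divisor. Their pole orders are convex piecewise linear functions on an affine surface attached to each reducible fiber. Convexity bounds from below the vanishing order of a leading coefficient. The Kawamata--Viehweg vanishing theorem, applied on a further modification of $\tZ$, shows that this bound is attained. The result is a filtration of the direct image with quotients $\OO(-h(u))$.

The affine structures are adapted from Gross--Hacking--Keel \cite{GHK} and Kontsevich--Soibelman \cite{KS}. A basis indexed by lattice points is suggested by the theta functions of \cite{GHK}, and the dimension formula resembles the one for torus actions of complexity one \cite{AH}. No theorem from these three papers is used.

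\section{The base cycle and its arches}

\subsection{Known structure of the pencil}\label{ss:known}
The following facts are due to Pedersen--Poon \cite{PP} and Kreussler \cite{Kr}; see \cite[\S\S2.1--2.4]{H}. A general member $S\in|F|$ is a smooth rational surface, and every other member cuts out on $S$ the reduced anticanonical cycle $C$. The numbers $C_j^2=C_{j+k}^2$ do not depend on $S$. There are exactly $k$ reducible members. They have the form $T_a+T_{a+k}$, where the $T_a$ $(a\in\ZZ/2k)$ are smooth surfaces, $T_a$ and $T_{a+k}$ meet transversally along a twistor line, and
\[
T_a\cap C=C_{a-k+1}\cup\dots\cup C_a .
\]

By \cite[\S2.5]{H}, after a cyclic renumbering, a real smooth member $S$ satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] (\emph{Generalized LeBrun spaces.}) There is a non-trivial $\CC^*$-action on $S$ fixing $C_1$ and $C_{k+1}$ pointwise. These curves are disjoint sections of a ruling of $S$, and the two remaining chains of $C$ are the supports of two fibers.
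\item[(ii)] (\emph{Type $\rA_\nu$, $0\le\nu\le3$.}) The pair $(S,C)$ arises from a weak del Pezzo surface $S'$ of degree two with an anticanonical cycle $C'$, by blowing up a conjugate pair of nodes of the cycle $n-3$ times. Each half of $C'$ consists of a $(-1)$-curve followed by $\nu$ curves of square $-2$. The strict transforms of the two $(-1)$-curves are $C_1$ and $C_{k+1}$.
\end{enumerate}
Both hold exactly for type $\rA_3$. Every sequence of blow-ups in (ii) is realized by some $Z$. In either case $k\ge2$.

In case (ii) we fix the contraction $S\to S'$ and let $D=\sum d_jC_j$ be the pull-back of $C'$. Then $D\cdot C_1=D\cdot C_{k+1}=1$, and $D\cdot C_j=0$ for the other components. The net $|D|$ gives a morphism $S\to\CP^2$ of degree two, which maps $C_1$ and $C_{k+1}$ isomorphically to the same line.

Let us compute $\rho$. In case (i), the multiplicities in the fiber supported on $C_2\cup\dots\cup C_k$ are the values $y(v_j)$ of a linear form $y$ with $y(v_1)=y(v_{k+1})=0$. Hence $\rho v_1=-v_1$ and $\operatorname{tr}\rho=-2$.

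In case (ii), the vectors \eqref{rec} for $(S',C')$ can be taken to be
\begin{equation}\label{fan}
\dots,(0,-1),\ (1,0),(1,1),\dots,(1,\nu+1),\ (0,1),\dots,
\end{equation}
where $(1,0)$ and $(1,\nu+1)$ belong to the $(-1)$-curves. Blowing up a node inserts the sum of two neighbors. Thus $v_j=(d_j,x_j)$ for $1\le j\le k+1$, and
\begin{equation}\label{rho}
\rho(d,x)=\big(d-x,\ (\nu+1)d-\nu x\big),\qquad\operatorname{tr}\rho=1-\nu .
\end{equation}

So in all cases \emph{$\rho$ has no positive eigenvalue}. In particular the $p_j$ are defined, and
\begin{equation}\label{p}
p_{j+k}=\rho p_j=p_j+w_j,\qquad v_j=p_j+p_{j+1}+\dots+p_{j+k-1}.
\end{equation}
The last identity is checked by applying $\rho-1$.

\subsection{Heights of arches}
Let $\tB$ be the universal cover of $\RR^2\setminus\{0\}$, on which $\arg$ is real-valued. Lift the $v_j$ so that $0<\arg v_{j+1}-\arg v_j<\pi$, lift $\rho$ so that $\rho v_j=v_{j+k}$, and lift the $w_j$ so that
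\begin{equation}\label{argw}
\arg v_{j+1}<\arg w_j<\arg v_j+\pi .
\end{equation}
Having no positive eigenvalue, $\rho$ increases the argument of every point by at least a positive constant. Hence the sectors $\langle v_j,v_{j+1}\rangle$ fill $\tB$, and $\arg w_{j+k}>\arg w_j$.

An arch is the same as a non-zero integral linear form $u$ together with a connected component
\[
H_u=\{\theta_u-\pi<\arg<\theta_u\}
\]
of the set $\{u>0\}\subset\tB$. Let $u^+$ be the function equal to $u$ on $H_u$ and to $0$ elsewhere. Let $\hat u$ be the maximum of these functions over all even shifts of $u$; locally only finitely many of them are non-zero. For a finite set $\cV\subset\cU$ put
\[
\varphi_\cV=\max_{u\in\cV}\hat u,\qquad\varphi_\emptyset=0 .
\]
Finally, let $a_i(u)$ be the least $a\equiv i\bmod k$ with $\arg w_a\ge\theta_u$.

\begin{proposition}\label{prop:height}
Let $u$ be an arch with interval $[\alpha,\beta]$.
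\begin{enumerate}
\item[(a)] We have $h_i(u)=u(p_{a_i(u)})$. Moreover $u(p_a)\le h_i(u)$ for all $a\equiv i$ in $[\alpha-1,\beta+k-1]$.
\item[(b)] The height $h(u)$ is an integer, and $h(u)\ge u(v_j)>0$ for $j\in[\alpha,\beta]$.
\item[(c)] If $\hat u\le\varphi_\cV$, then $h(u)\le\max_{u'\in\cV}h(u')$.
\end{enumerate}
\end{proposition}

\begin{proof}
The difference $u(p_{a+k})-u(p_a)=u(w_a)$ is non-negative when $\arg w_a\in[\theta_u-\pi,\theta_u]$, and non-positive when $\arg w_a\in[\theta_u,\theta_u+\pi]$. Summing such differences, we obtain for $a\equiv i$
\begin{equation}\label{uni}
\arg w_a\ge\theta_u-\pi,\quad\arg w_{a-k}\le\theta_u+\pi
\quad\Longrightarrow\quad u(p_a)\le u(p_{a_i(u)}).
\end{equation}
By \eqref{argw}, the hypothesis holds for $a\in[\alpha-1,\beta+k-1]$. Also by \eqref{argw}, $\arg w_a<\theta_u$ for $a<\alpha$ and $\arg w_a>\theta_u$ for $a\ge\beta$. Hence $a_i(u)\in[\alpha,\beta+k-1]$, and (a) follows. Part (b) follows from \eqref{p}, because $p_{a+k}-p_a\in\ZZ^2$.

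For (c), put $q=\sum_ip_{a_i(u)}$. Then $u(q)=h(u)>0$, so $q$ lifts to a point of $H_u$. By assumption there is an arch $u'$ with class in $\cV$ such that $q\in H_{u'}$ and $u'(q)\ge h(u)$. As $H_u$ meets $H_{u'}$, we have $|\theta_u-\theta_{u'}|<\pi$. Therefore \eqref{uni} applies to $u'$ and $a=a_i(u)$. Summing over $i$ gives $u'(q)\le h(u')$.
\end{proof}

An arch is determined by $\alpha$, $u(v_\alpha)$ and $u(v_{\alpha+1})$. By \eqref{rec} we have $u(v_{\alpha+1})\ge-C_\alpha^2\,u(v_\alpha)$. So only finitely many $u\in\cU$ have all their values $u(v_j)$, $j\in[\alpha,\beta]$, below a given bound.

Call a finite set $\cV\subset\cU$ \emph{closed} if $\hat u\le\varphi_\cV$ implies $u\in\cV$. Every finite $\cV$ has a finite \emph{closure} $\{u\mid\hat u\le\varphi_\cV\}$. By Proposition \ref{prop:height}, the set
\[
\cU_l=\{u\in\cU\mid h(u)\le l\}
\]
is finite and closed.

Call $u\in\cV$ \emph{visible} if $\varphi_\cV=u$ on some open sector in $H_u$. Every non-empty finite $\cV$ has a visible element $u$. At a general point of its sector we have $\varphi_{\cV\setminus\{u\}}<u$, since distinct arches whose half-planes overlap have distinct linear forms. Consequently, \emph{if $\cV$ is closed and $u$ is visible, then $\cV\setminus\{u\}$ is closed}.

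\section{Divisors and convex functions}

\subsection{The boundary divisor}
Near the node $C_j\cap C_{j+1}$ there are coordinates $(z_1,z_2,z_3)$ with $T_j=\{z_1=0\}$, $T_{j+k}=\{z_2=0\}$ and $S=\{z_3=0\}$. We blow up $Z$ along the components of $C$, taking $C_{j+1}$ first and $C_j$ second near this node. The result is a smooth threefold $\tZ$ on which the pencil defines a morphism $f:\tZ\to\CP^1$. It is one of the models of \cite[\S3.1]{H}.

Let $E_j$ be the exceptional divisor over $C_j$, put $E=\sum E_j$, and let $\lambda_i$ be the point with $f^{-1}(\lambda_i)=T_i+T_{i+k}$. The divisor $\partial=E+\sum_aT_a$ has simple normal crossings. Since $F$ pulls back to $f^*\OO(1)+E$, we have
\begin{equation}\label{K}
K_{\tZ}+\partial\sim f^*\OO(k-2).
\end{equation}
The triple points of $\partial$ are
\begin{equation}\label{triple}
T_a\cap E_j\cap E_{j+1}\quad(j\le a\le j+k-1),\qquad T_a\cap T_{a+k}\cap E_{a+1}.
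\end{equation}
The surface $E_j$ is $C_j\times\CP^1$ blown up at one point, with exceptional curve $\Delta_j=T_{j-1}\cap E_j$. The curve $\Xi_j=E_j\cap E_{j+1}$ is a section of $f$.

\begin{lemma}\label{lem:linear}
Let $u$ be an integral linear form, and let $b_i$ $(i\in\ZZ/k)$ be rational numbers. The restriction to $E_j$ of
\[
\Lambda_j(u,b)=\sum_{t=j-1}^{j+1}u(v_t)E_t+\sum_{a=j-1}^{j+k-1}\big(u(p_a)-b_a\big)T_a
\]
is numerically equivalent to $-\sum_ib_i$ times a fiber of $f|_{E_j}$.
\end{lemma}

\begin{proof}
It suffices to test on a general fiber, on $\Delta_j$ and on $\Xi_j$. On a general fiber the degree is zero by \eqref{rec}.

Over the node $C_j\cap C_{j+1}$ the modification is toric. The divisors $T_j,T_{j+k},S,E_j,E_{j+1}$ have rays $e_1,e_2,e_3,e_1+e_3,e_2+e_3$. From this fan we read off that $\Xi_j$ has degree $-1$ on $E_j$ and $0$ on $E_{j+1}$. At the preceding node we find likewise that $\Delta_j$ has degree $1$ on $E_{j-1}$ and $T_{j-1+k}$, and degree $-1$ on $E_j$ and $T_{j-1}$. By \eqref{p}, the degrees of $\Lambda_j(u,b)$ on $\Delta_j$ and on $\Xi_j$ are therefore
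\[
u(v_{j-1}-v_j+p_{j-1+k}-p_{j-1})=0,\qquad
-u(v_j)+\sum_{a=j}^{j+k-1}\big(u(p_a)-b_a\big)=-\sum_ib_i .\qedhere
\]
\end{proof}

\subsection{Affine structures}
Let $\Sigma$ be the cone complex of $\partial$. It has a ray for each component and an octant for each triple point. The cones $\langle E_j,E_{j+1}\rangle$, with the origin removed, form $\tB/\rho^2$.

Fix $i\in\ZZ/k$, and consider the octants involving $T_i$ or $T_{i+k}$. Take their slice on which the coordinates belonging to $T_i$ and $T_{i+k}$ add up to $1$. Cut this slice along the segment $[T_i,T_{i+k}]$, and let $\tB_i$ be the universal cover of the result. By \eqref{triple}, $\tB_i$ is an infinite chain of cells glued along unbounded edges. We identify the cells affinely with the following subsets of $\RR^2$, where $a\equiv i\bmod k$:
\[
p_a+\langle v_j,v_{j+1}\rangle\quad(a-k<j\le a),\qquad
[p_a,p_{a+k}]+\RR_{\ge0}\,v_{a+1}.
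\]
An unbounded edge has \emph{index} $j$ if it appears here with direction $v_j$. Since $\det(v_j,v_{j+1})=\det(v_{a+1},w_a)=1$, consecutive cells lie on opposite sides of their common edge. So the map $\tB_i\to\RR^2$ is a local homeomorphism in the interior, and convexity makes sense there.

Call a continuous function $\varphi$ on $\Sigma$ \emph{piecewise linear} if it is given by integral linear forms on the cones of a finite rational subdivision. Call it \emph{convex} if it is locally convex on $\tB$ and in the interior of each $\tB_i$. It is enough to check this across the rays and edges of the subdivision.

A regular subdivision of $\Sigma$ gives a smooth modification $Y\to\tZ$ \cite{KKMS}. We write $g:Y\to\CP^1$ for the induced morphism and $\partial_Y$ for the reduced preimage of $\partial$. This divisor has simple normal crossings, and $K_Y+\partial_Y\sim g^*\OO(k-2)$ by \eqref{K}. Its components, double curves and triple points correspond to the cones of dimension $1$, $2$ and $3$. We call them horizontal or vertical with respect to $g$. The horizontal components are ruled surfaces forming a cycle, and consecutive ones meet along sections of $g$.

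If $\varphi$ is linear on the cones of the subdivision, let $L(\varphi)$ be the divisor supported on $\partial_Y$ whose coefficients are the values of $\varphi$ on the primitive generators of the rays.

\begin{proposition}\label{prop:dict}
In this situation the following hold.
\begin{enumerate}
\item[(a)] Let $\Gamma$ be the vertical double curve belonging to an interior edge of $\tB_i$, or a general fiber of the horizontal component belonging to a ray of $\tB$. Then $L(\varphi)\cdot\Gamma\ge0$ if and only if $\varphi$ is convex across this edge or ray. The degree is zero if and only if $\varphi$ does not bend there.
\item[(b)] Let $\Xi$ be the section belonging to a two-dimensional cone $\tau\subset\tB$. Suppose that $\varphi=u$ on $\tau$, and that $\varphi=u-b_i$ on the cell of $\tB_i$ adjacent to $\tau$. Then $L(\varphi)\cdot\Xi=-\sum_ib_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
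In each case the curve maps into some $E_j$. On the cones containing the ray $E_j$, the pull-back of $\Lambda_j(u,b)$ corresponds to the function equal to $u$ on $\tB$ and to $u-b_i$ on $\tB_i$. In (b), this pull-back agrees with $L(\varphi)$ near $\Xi$, so Lemma \ref{lem:linear} gives the degree.

In (a), choose $(u,b)$ agreeing with $\varphi$ on one side of the edge or ray. Subtracting the pull-back does not change the degree on $\Gamma$, by Lemma \ref{lem:linear}. Near $\Gamma$, what remains is a multiple of the transversal component on the other side. Its coefficient is the amount by which $\varphi$ exceeds its linear continuation.
\end{proof}

\subsection{Two sources of convex functions}
Let $A$ be the ring of meromorphic functions on $\tZ$ whose poles lie in $E$ and in fibers of $f$. At a triple point, a non-zero $\phi\in A$ has a Laurent expansion $\sum c_\mu z^\mu$ in local equations of the three components, with exponents bounded below. On the corresponding octant put
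\[
\trop\phi\,(t)=\max\{-\langle\mu,t\rangle\mid c_\mu\ne0\}.
\]
This defines a piecewise linear function on $\Sigma$. Its value on a primitive vector is the pole order of $\phi$ along the corresponding divisor.

\begin{proposition}\label{prop:trop}
The function $\trop\phi$ is convex.
\end{proposition}

\begin{proof}
Choose a regular subdivision on whose cones it is linear. At each triple point of $Y$, the function $\phi$ is then a monomial times a unit. Thus $\operatorname{div}\phi+L(\trop\phi)$ avoids the triple points, and it is effective apart from fibers over points other than the $\lambda_i$. So it has non-negative degree on all the curves $\Gamma$ in Proposition \ref{prop:dict}(a).
\end{proof}

Let $\psi_\phi$ be the restriction of $(\trop\phi)_+$ to $\tB$. Each open sector on which $\psi_\phi$ is positive and linear determines an arch, which we call an \emph{arch of $\phi$}. By convexity on $H_u$, each arch $u$ of $\phi$ satisfies $\hat u\le\psi_\phi$. Hence
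\begin{equation}\label{psi}
\psi_\phi=\varphi_{\{\text{arches of }\phi\}} .
\end{equation}

Next we construct convex functions from arches. For an arch $u$ with interval $[\alpha,\beta]$, let $R_i(u)\subset\tB_i$ be the union of the cells having an edge with index in $[\alpha,\beta]$. Put
\[
H_i(u)=\{t\in R_i(u)\mid u(t)>h_i(u)\}.
\]

\begin{lemma}\label{lem:half}
We have $u\le h_i(u)$ on the boundary of $R_i(u)$. The set $H_i(u)$ maps homeomorphically onto the half-plane $\{u>h_i(u)\}\subset\RR^2$. Its closure contains a vertex $p_a$ with $u(p_a)=h_i(u)$.
\end{lemma}

\begin{proof}
The vertices of $R_i(u)$ are points $p_a$ with $a\in[\alpha-1,\beta+k-1]$. Its two unbounded boundary edges have indices $\alpha-1$ and $\beta+1$. So the first assertion follows from Proposition \ref{prop:height}(a).

Consequently the map from $H_i(u)$ to the half-plane is a proper local homeomorphism, hence a covering. A point far out in a general direction lies in exactly one cell, so the covering has degree one.

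Finally, the maximum defining $h_i(u)$ is attained at some $a\in[\alpha,\beta+k-1]$. An edge with index in $[\alpha,\beta]$ starts at $p_a$, and its interior lies in $H_i(u)$.
\end{proof}

Extend $u^+$ to $\tB_i$ as $u-h_i(u)$ on $H_i(u)$ and as $0$ elsewhere. This function is continuous, and it vanishes on the boundary of $\tB_i$. It is locally convex, since it is non-negative and bends only along edges on which it vanishes. On each octant it is zero or the positive part of an integral linear form, because $u(p_a)-h_i(u)\in\ZZ$.

Now take the maximum over all arches with class in a finite set $\cV$. This extends $\varphi_\cV$ to a convex piecewise linear function $\Phi_\cV\ge0$ on $\Sigma$, which vanishes on the cones $\langle T_i,T_{i+k}\rangle$.

\begin{proposition}\label{prop:nef}
The divisor $L(\Phi_\cV)$ is $g$-nef. If $\varphi_\cV>0$ everywhere on $\tB$, then it has positive degree on the fibers of some horizontal component, and it is $g$-big.
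\end{proposition}

\begin{proof}
The divisor is effective, so we need only consider vertical curves in its support. Such a curve on a horizontal component is a double curve or a whole fiber, and Proposition \ref{prop:dict}(a) applies.

A vertical component of the support is exceptional over $\tZ$. It lies over a triple point, or over a rational double curve containing exactly two triple points. So it is a toric surface whose toric boundary consists of its double curves. The degrees on these are non-negative by Proposition \ref{prop:dict}(a), hence the restriction to this component is nef.

An everywhere positive function on $\tB$ is not a single linear form, so it bends along some ray. This gives the positive degree. On a general fiber of $g$, our divisor then has the whole cycle as its support and has positive degree on one of its components. So its square is positive.
\end{proof}

\section{A filtration of the direct image sheaf}

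\subsection{The basic exact sequence}
For a Zariski open set $U\subset\CP^1$, let $\sA(U)$ consist of the $\phi\in A$ without poles on $f^{-1}(U)\setminus E$. On $Z\setminus C=\tZ\setminus E$ we have $F\simeq f^*\OO(1)$. As $C$ has codimension two,
\[
H^0(Z,lF)=H^0(\CP^1,\sA(l)).
\]
For a section $s$ of $lF$, we define $\psi_s$ and the arches of $s$ by means of the function $s/s_0^l$, where $0\ne s_0\in H^0(F)$.

Let $\sA_\cV\subset\sA$ be the subsheaf defined by the condition $\psi_\phi\le\varphi_\cV$. Then $\sA_\emptyset=\OO$. If $\cV$ is closed, \eqref{psi} shows that the condition holds exactly when all arches of $\phi$ belong to $\cV$.

We use the relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} in the following form. If $M$ is a $g$-nef and $g$-big $\mathbb Q$-divisor whose fractional part has simple normal crossing support, then
\[
R^1g_*\OO(K+\lceil M\rceil)=0 .
\]
This holds also on our Moishezon manifold $Y$. Indeed, take a log resolution $Y'\to Y$ with $Y'$ projective, apply the theorem to $Y'\to Y$ and to $Y'\to\CP^1$, and use the Leray spectral sequence.

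\begin{proposition}\label{prop:exact}
Let $\cV$ be closed and let $u\in\cV$ be visible. Then there is an exact sequence
\[
0\longrightarrow\sA_{\cV\setminus\{u\}}\longrightarrow\sA_\cV\longrightarrow\OO_{\CP^1}(-h(u))\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Fix a finite set $\mathcal W\subset\cU$ with $\varphi_{\mathcal W}>0$ everywhere. Choose $Y$ on which both $L=L(\Phi_\cV)$ and $L'=L(\Phi_{\mathcal W})$ are defined. Since $L$ has coefficient zero along each $T_a$, we have $g_*\OO(L)\subset\sA_\cV$, with equality away from the points $\lambda_i$.

Let $\tau$ be a two-dimensional cone of the subdivision whose interior lies in $H_u$ and on which $\varphi_\cV=u$. Let $\Xi\simeq\CP^1$ be the corresponding section. On the cell of $\tB_i$ adjacent to $\tau$ we have $\Phi_\cV=u-h_i(u)$. Hence $L|_\Xi\simeq\OO(-h(u))$ by Proposition \ref{prop:dict}(b). Restriction to $\Xi$ sends a local section $\phi$ of $\sA_\cV$ to a rational section $r(\phi)$ of $L|_\Xi$.

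\emph{The kernel.} We have $r(\phi)\ne0$ if and only if $\trop\phi=u$ on $\tau$. By \eqref{psi}, this holds if and only if $u$ is an arch of $\phi$. Since $\cV\setminus\{u\}$ is closed, the kernel of $r$ is $\sA_{\cV\setminus\{u\}}$.

\emph{The image is contained in $L|_\Xi$.} Only the points $\lambda_i$ need attention. Let $\phi$ be a section of $\sA_\cV$ near $\lambda_i$ with $r(\phi)\ne0$, and let $e\in\ZZ$ be the pole order of $r(\phi)$ at $\lambda_i$.

At the point of $\Xi$ over $\lambda_i$, take coordinates $(z_1,z_2,z_3)$ such that $z_1,z_2$ define the horizontal components and $z_3$ is a coordinate on the base. As a section of $L$, the function $\phi$ has there at most a pole along $z_3=0$. So for $t_1,t_2\gg0$, the maximum defining $\trop\phi\,(t_1,t_2,1)$ is attained by the term $z_3^{-e}$ of this section. That is,
\[
\trop\phi=u-h_i(u)+e
\]
on a non-empty open subset of $H_i(u)$. By Proposition \ref{prop:trop} and Lemma \ref{lem:half}, it follows that $\trop\phi\ge u-h_i(u)+e$ on the closure of $H_i(u)$. At the vertex $p_a$ of Lemma \ref{lem:half} this gives $\trop\phi\,(p_a)\ge e$. The left side is the pole order of $\phi$ along $T_a$, which is at most $0$. Hence $e\le0$.

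\emph{Surjectivity.} We show that already $g_*\OO(L)\to L|_\Xi$ is onto. Let $E_+$ be the union of the horizontal components appearing in $L$; it contains $\Xi$. Put $P=g^*(\sum_i\lambda_i)$. For rational numbers $0<\varepsilon_1\ll\varepsilon_2\ll\varepsilon_3\ll1$, the divisor
\[
M=(1-\varepsilon_2)L+\varepsilon_1L'+\varepsilon_3P
\]
is $g$-nef and $g$-big by Proposition \ref{prop:nef}, and $\lceil M\rceil=L+\partial_Y-E_+$. Since $K_Y+\partial_Y$ is pulled back from $\CP^1$, we obtain $R^1g_*\OO(L-E_+)=0$. It remains to extend local sections of $L|_\Xi$ to $E_+$.

Let $G$ be a component of $E_+$, and let $\Xi',\Xi''$ be its two horizontal double curves. If $L$ has degree zero on the fibers of $G$, then by nefness $L|_G$ is pulled back from $\CP^1$. So a local section on either of $\Xi',\Xi''$ extends to $G$.

If the degree is positive, apply the vanishing theorem on $G$ to $(L+\varepsilon_3P)|_G$. By adjunction we get $R^1g_*\OO_G(L-\Xi'-\Xi'')=0$. So local sections prescribed on both $\Xi'$ and $\Xi''$ extend to $G$.

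If $E_+$ is a union of chains, we can therefore extend from $\Xi$ one component at a time. If $E_+$ is the whole cycle, it has a component of positive degree by Proposition \ref{prop:nef}, and we extend over that component last.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
By repeatedly removing visible elements from a closed set $\cV$, we obtain a filtration of $\sA_\cV$ whose quotients are $\OO$ and the sheaves $\OO(-h(u))$, $u\in\cV$. In particular,
\begin{equation}\label{H1}
H^1(\sA_\cV(l))=0\quad\text{if $l\ge0$ and }\cV\subset\cU_l .
\end{equation}

Given $u\in\cU$, let $\cV$ be the closure of $\{u\}$. Then $u$ is visible in $\cV$, and $\cV\subset\cU_{h(u)}$ by Proposition \ref{prop:height}(c). By Proposition \ref{prop:exact} and \eqref{H1}, some section of $\sA_\cV(h(u))$ has non-zero image in $\OO$. We call it $\vartheta_u$. Thus
\begin{equation}\label{theta}
\vartheta_u\in H^0(Z,h(u)F),\qquad\psi_{\vartheta_u}=\hat u .
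\end{equation}

Conversely, let $u$ be an arch of a section $s\in H^0(Z,lF)$. It is visible in the closure of the set of arches of $s$. Proposition \ref{prop:exact} then sends $s$ to a non-zero section of $\OO(l-h(u))$, so $h(u)\le l$. Therefore
\[
H^0(Z,lF)=H^0(\sA_{\cU_l}(l)).
\]

Consider a step $\cV\supset\cV\setminus\{u\}$ in a filtration of $\sA_{\cU_l}$. By \eqref{theta}, $\vartheta_u$ defines a map $\OO(-h(u))\to\sA_\cV$. Its composite with the projection to $\OO(-h(u))$ is non-zero, hence an isomorphism. It follows that $1$ and the $\vartheta_u$ define an isomorphism
\[
\OO\oplus\bigoplus_{u\in\cU_l}\OO(-h(u))\simeq\sA_{\cU_l}.
\]
Twisting by $\OO(l)$ and taking sections proves the theorem.\qed

\section{The double covering and the complete systems}

\subsection{The degree of the scroll}
Let $Z$ be of type $\rA_\nu$. The integer $m$ is defined in \cite[Proposition 4.1]{H} by
\begin{equation}\label{defm}
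f_*\OO\Big(\sum d_jE_j\Big)\simeq\OO\oplus\OO(-m)^{\oplus2}.
\end{equation}
The covering of the scroll is given by the sections of the $m$-th twist of this sheaf \cite[\S4.2]{H}.

We use the coordinates $(d,x)$ of \eqref{fan}, with $\arg v_1=0$. We regard the first coordinate $d$ as an arch, with $\theta_d=\pi/2$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Consider the function on $\tB$ which has value $d_j$ at $v_j$ and is linear in between. It is locally convex because $D$ is nef. It equals $d$ between $v_1$ and $v_{k+1}$, and it is invariant under $\rho$. So it is $\varphi_{\{d,\bar d\}}$.

Hence the sheaf \eqref{defm} is $\sA_\cV$, where $\cV$ is the closure of $\{d,\bar d\}$. Comparing ranks gives $\cV=\{d,\bar d\}$, and comparing degrees gives
\[
m=h(d).
\]

Let $\sigma_t$ be the cone spanned by $(1,t)$ and $(1,t+1)$, for $0\le t\le\nu$. Two neighbors $v_i,v_{i+1}$ with $1\le i\le k$ lie in some $\sigma_t$. By induction on the blow-ups, either they are its generators and $w_i=(0,1)$, or one of $\pm w_i$ lies in $\sigma_t$.

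We have $w_i=(\delta_i,\xi_i)$, and \eqref{rho} gives
\[
d(p_{i+k})=\frac{\xi_i}{\nu+1},\qquad d(w_{i+k})=\delta_i-\xi_i,\qquad d(w_{i-k})=\xi_i-\nu\delta_i .
\]
By \eqref{fan}, $\arg v_{1-k}\le-\pi/2$ and $\arg v_{2k+1}\ge\pi/2$. We now compute $\gamma(w_i):=h_i(d)-d(p_{i+k})$ by Proposition \ref{prop:height}(a).
\begin{itemize}
\item If $\delta_i=0$, then $a_i(d)=i$ and $\gamma(w_i)=0$.
\item If $\delta_i>0$, then $\arg w_i<\pi/2\le\arg w_{i+2k}$. So $a_i(d)$ is $i+2k$ if $d(w_{i+k})>0$, and $i+k$ otherwise. Hence $\gamma(w_i)=(\delta_i-\xi_i)_+$.
\item If $\delta_i<0$, then $\arg w_{i-2k}<\pi/2<\arg w_i$. So $a_i(d)$ is $i$ if $d(w_{i-k})>0$, and $i-k$ otherwise. Hence $\gamma(w_i)=-\delta_i+(\nu\delta_i-\xi_i)_+$.
\end{itemize}
Since $\sum\xi_i=\nu+1$, we get $m=1+\sum_i\gamma(w_i)$. Since $\sum\delta_i=0$, this is \eqref{m}.

For the bounds, we follow the expression $1+\sum\gamma(w_i)$ along the $n-3$ blow-ups. For $S'$ its value is $1$. The formulas above define $\gamma$ as a linear function on each of the cones $\pm\sigma_t$. Inserting $v+v'$ between neighbors $v,v'$ increases the expression by
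\[
\gamma(v')+\gamma(-v)-\gamma(v'-v).
\]
If $v,v'$ are the generators of some $\sigma_t$, this increase is $1$. Otherwise, let $(d,x)$ be the one of them with the smaller first coordinate. By linearity the increase is
\begin{equation}\label{inc}
\gamma(d,x)+\gamma(-d,-x)=d+(d-x)_++(x-\nu d)_+ .
\end{equation}
This lies between $d$ and $2d$, and it equals $2d$ if $\nu=0$. In particular $m\ge n-2$.

By induction, just before the $t$-th blow-up the smaller and the larger first coordinate of any two neighbors are at most $\mathsf F_t$ and $\mathsf F_{t+1}$ respectively. The first blow-up contributes $1$. Therefore
\[
m\le2+2\sum_{t=2}^{n-3}\mathsf F_t=2\mathsf F_{n-1}-2 .
\]
For $\nu=0$, both $m$ and $\sum|\delta_i|$ equal $2$ after the first blow-up, and both increase by $2d\ge2$ at each later one. This proves the assertions on type $\rA_0$.

Equality $m=n-2$ holds for $\nu=1$ if we always insert next to $(1,1)$. Equality $m=2n-6$ holds for $\nu=0$ if we always insert next to $(1,0)$. The upper bound is attained for $\nu=0$ if the $t$-th insertion is made between vectors with first coordinates $\mathsf F_t$ and $\mathsf F_{t+1}$. All these sequences are realized by twistor spaces, as recalled in Section \ref{ss:known}.
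\end{proof}

\subsection{The maps given by $|lF|$}
Suppose that $Z$ is not a generalized LeBrun space, so that $\nu=0,1$ or $2$. Then $\rho$ is conjugate to the rotation by $2\pi/r$, with $r=6,4$ or $3$ respectively. Each $\rho$-orbit of non-zero integral forms gives exactly two elements of $\cU$.

The points $p_a$ with $a\equiv i$ are the vertices of an affinely regular $r$-gon, and \eqref{uni} covers a full turn around it. Hence
\begin{equation}\label{finite}
h(u)=\sum_{i=1}^k\max_{0\le t<r}u(\rho^tp_i),\qquad
h^0(lF)=l+1+\frac2r\sum_{u\ne0}\big(l+1-h(u)\big)_+ ,
\end{equation}
where the last sum is over integral linear forms. In particular $h$ extends to a convex, positively homogeneous, $\rho$-invariant function on real linear forms. We define
\begin{equation}\label{m'}
m'=h(d+d\circ\rho)=h(2d-x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Identify the lattice of forms with $\ZZ[\zeta]$, $\zeta=e^{2\pi\sqrt{-1}/r}$, so that $d=1$ and composition with $\rho$ is multiplication by $\zeta$. Then $m=h(1)$ and $m'=h(1+\zeta)\le2m$.

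We claim that $h(u)\ge\max\{m,m'\}$ for every $u\ne0$ outside the orbits of $1$ and $1+\zeta$. It suffices to see that the convex hull of the orbit of $u$ contains $1$ and $1+\zeta$. If $|u|\ge2$, the hull contains the disc of radius $2\cos(\pi/r)=|1+\zeta|\ge1$. The only other case is $r=3$ and $|u|=\sqrt3$. Then the hull is a triangle with all six units on its sides. This proves the claim.

The case $l<\min\{m,m'\}$ now follows from Theorem \ref{thm:1}. If $m\le l<m'$, then $\cU_l=\{d,\bar d\}$. The ratios of sections of $lF$ then generate the function field of the scroll, over which that of $Z$ has degree two.

Next we show that $m<m'$ if $r=6$ or $4$. For $r=6$, the hull of the orbit of $1+\zeta$ contains the disc of radius $3/2$, so $m'\ge3m/2$. For $r=4$, the forms $2d-x$ and $x$ are orthogonal and lie in one orbit, and their sum is $2d$. So $m\le m'$. In case of equality, one vertex of the square $\{\rho^tp_1\}$ maximizes both forms. Then its side $w_1$ is annihilated by one of them, so $\xi_1$ is even. But $\xi_1=1$.

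Thus $m'\le l<m$ can occur only for $r=3$. In that case $\cU_l$ consists of the two arches $u,\bar u$ given by the orbit of $-d$. Let $S$ be a general member of $|F|$. Blowing up nodes and contracting components of the cycle, we can replace the vectors \eqref{fan} by their negatives. The self-intersection numbers are the same as on $S'$, so we obtain another weak del Pezzo surface of degree two. Its anticanonical cycle corresponds to $\varphi_{\{u,\bar u\}}$. Hence $1,\vartheta_u,\vartheta_{\bar u}$ induce its anticanonical map, and the degree is again two.

Finally let $l\ge\max\{m,m'\}$. The ratios of sections generate a field containing the function field of the scroll. Let $u$ be the arch $2d-x$ with $v_1\in H_u$. We have $u(v_1)=2$ and $u(v_{1\pm k})=1-\nu$, and no other lift of the ray of $C_{k+1}$ lies in $H_u$. By \eqref{theta}, the function $\vartheta_u/s_0^{m'}$ has on $S$ a pole of order $2$ along $C_1$, and of order at most $1$ along $C_{k+1}$. A function pulled back by $S\to\CP^2$ has the same order along these two curves. So our field is strictly larger than that of the scroll, and it is the whole function field of $Z$.
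\end{proof}

\subsection{Generalized LeBrun spaces}
These spaces are defined by a $\CC^*$-action on a member of the pencil. The action is in fact present on the whole space.

\begin{proposition}\label{prop:action}
If $Z$ is a generalized LeBrun space, it has a non-trivial holomorphic $\CC^*$-action whose unit circle commutes with $\sigma$.
\end{proposition}

\begin{proof}
Let $y$ be the form of Section \ref{ss:known}, regarded as an arch with interval $[2,k]$. On a general member $S$, the polar divisor of $\vartheta_y/s_0^{h(y)}$ is the fiber $G$ of the ruling supported on $C_2\cup\dots\cup C_k$. So this function is constant on the fiber $G'$ supported on the opposite chain. Subtracting a rational function on the base $\CP^1$, we obtain $t\in A$ whose divisor on $S$ is $G'-G$. On $Z$, the zeros and poles of $t$ lie in members of the pencil.

Let $s_0,s_1$ be a basis of $H^0(F)$. Then
\[
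X=\frac{dt}t\wedge(s_0\,ds_1-s_1\,ds_0)
\]
is a non-zero meromorphic section of $\Omega^2_Z(2F)$, which is the tangent bundle of $Z$. At a general point of a component $\{z=0\}$ of a member, the second factor is a multiple of $d(zg)$ with $g$ holomorphic. Since $z^{-1}dz\wedge d(zg)=dz\wedge dg$, the vector field $X$ is holomorphic.

The field $X$ is tangent to every member, hence to $C_1$ and $C_{k+1}$. It annihilates $t$, and $t|_S$ is non-constant on these two curves, so $X$ vanishes along them. Its linearization on the normal bundle of $C_1$ preserves the line given by each general member. So it is a scalar $c$, which is constant because $C_1$ is compact.

On a general fiber of the ruling of a general member, we therefore have $X=cz\,\partial/\partial z$, where $z=0$ and $z=\infty$ are the points on $C_1$ and $C_{k+1}$. Thus $c\ne0$, and $X/c$ generates a $\CC^*$-action. The involution $\sigma$ permutes these fibers by maps of the form $z\mapsto\mathrm{const}/\bar z$, so it commutes with the unit circle.
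\end{proof}

\subsection{Examples}

\begin{example}
For type $\rA_0$, \eqref{finite} gives
\[
m'=\sum_{i=1}^k\max\{|2\delta_i-\xi_i|,\ |\delta_i+\xi_i|,\ |\delta_i-2\xi_i|\}.
\]
The first values are as follows.
\[
\begin{array}{c|ccccc}
n&4&5&6&6&6\\
(d_1,\dots,d_k)&(1,2)&(1,3,2)&(1,3,2,3)&(1,4,3,2)&(1,3,5,2)\\\hline
m&2&4&6&6&8\\
m'&4&7&10&11&13
\end{array}
\]
For $n=4$ we get $h^0(2F)=5$, in agreement with \cite{H4}. The last column belongs to the Fibonacci series of \cite[\S4.6]{H}. The estimate obtained there for this series is $m\ge\mathsf F_{n-1}+1$, and the exact value is $2\mathsf F_{n-1}-2$.
\end{example}

\begin{example}
The part $1+\sum_{\delta_i>0}\delta_i$ of \eqref{m} is the smallest value of Honda's number $e$. The remaining terms for $i=1$ and $i=k$ are $(d_2-2)_+$ and $(d_k-2)_+$. For the sequence $(1,n-3,2n-7,n-4,\dots,2)$ of type $\rA_0$, the term for $i=2$ is $n-5$. These agree with the three values of $\mu^{(i)}$ found by a different method in \cite[\S\S4.5--4.6]{H}.
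\end{example}

\begin{example}
If $S$ is toric, as for the twistor spaces of Joyce metrics \cite{Fu}, then $\rho=-1$ and $p_j=-w_j/2$. Each non-zero form occurs once in $\cU$, and Theorem \ref{thm:1} reads
\[
h^0(lF)=\sum_{u\in\operatorname{Hom}(\ZZ^2,\ZZ)}\Big(l+1-\frac12\sum_{i=1}^k\big|u(v_{i+1}-v_i)\big|\Big)_+ .
\]
\end{example}

\begin{thebibliography}{KKMS}
\bibitem[AH]{AH} K. Altmann, J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006).
\bibitem[AHS]{AHS} M. Atiyah, N. Hitchin, I. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A 362 (1978).
\bibitem[Ca]{Ca} F. Campana, \emph{On twistor spaces of the class $\mathscr C$}, J. Differential Geom. 33 (1991).
\bibitem[CK]{CK} F. Campana, B. Kreussler, \emph{A conic bundle description of Moishezon twistor spaces without effective divisors of degree one}, Math. Z. 229 (1998).
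\bibitem[Fu]{Fu} A. Fujiki, \emph{Compact self-dual manifolds with torus actions}, J. Differential Geom. 55 (2000).
\bibitem[GHK]{GHK} M. Gross, P. Hacking, S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).
\bibitem[Hi]{Hi} N. Hitchin, \emph{K\"ahlerian twistor spaces}, Proc. London Math. Soc. 43 (1981).
\bibitem[H1]{H} N. Honda, \emph{Twistors, quartics, and del Pezzo fibrations}, arXiv:1810.13030.
\bibitem[H2]{H2} N. Honda, \emph{Double solid twistor spaces: the case of arbitrary signature}, Invent. Math. 174 (2008).
\bibitem[H3]{H3} N. Honda, \emph{Double solid twistor spaces II: general case}, arXiv:1109.5425.
\bibitem[H4]{H4} N. Honda, \emph{Moishezon twistor spaces on $4\CP^2$}, J. Algebraic Geom. 23 (2014).
\bibitem[H5]{H5} N. Honda, \emph{A new series of compact minitwistor spaces and Moishezon twistor spaces over them}, arXiv:0805.0042.
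\bibitem[H6]{H6} N. Honda, \emph{On pluri-half-anticanonical system of LeBrun twistor spaces}, arXiv:0906.3907.
\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda, K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987).
\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339 (1973).
\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, Progr. Math. 244 (2006).
\bibitem[Kr]{Kr} B. Kreussler, \emph{On the algebraic dimension of twistor spaces over the connected sum of four complex projective planes}, Geom. Dedicata 71 (1998).
\bibitem[LB]{LB} C. LeBrun, \emph{Explicit self-dual metrics on $\CP^2\#\cdots\#\CP^2$}, J. Differential Geom. 34 (1991).
\bibitem[PP]{PP} H. Pedersen, Y. S. Poon, \emph{Self-duality and differentiable structures on the connected sum of complex projective planes}, Proc. Amer. Math. Soc. 121 (1994).
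\bibitem[Po]{Po} Y. S. Poon, \emph{On the algebraic structure of twistor spaces}, J. Differential Geom. 36 (1992).
\end{thebibliography}

\end{document}
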